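\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Div}{div}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\numberwithin{equation}{section}

\begin{document}

\title[Supercaloric functions without the obstacle problem]{Supercaloric functions in the fast diffusion case without the obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moring and Scheven proved that locally bounded supercaloric functions for the fast diffusion equation are weak supersolutions. We give a short proof that uses only the Dirichlet problem in a ball with zero lateral values. The approximating supersolutions are obtained by restarting this problem finitely many times, and their energy is bounded by a telescoping sum. The same starting point gives short proofs of the classification of unbounded supercaloric functions in the supercritical range and of the theorem on pointwise behavior.
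\end{abstract}

\maketitle

\section{Introduction}

This note concerns nonnegative supersolutions of
\begin{equation}\label{e.pme}
\partial_t u-\Delta u^m=0,\qquad 0<m<1,
\end{equation}
in $n\ge2$ space dimensions. They can be defined by an integral inequality, which leads to weak supersolutions, or by comparison with solutions, which leads to supercaloric functions. The second definition assumes no derivatives. The basic theorem of the subject says that a locally bounded supercaloric function is nevertheless a weak supersolution.

For the parabolic $p$-Laplace equation this theorem is found in \cite{KL06,KKP}, and unbounded supercaloric functions are classified in \cite{KLP,GKM}. The corresponding results for the porous medium equation with $m>1$ are in \cite{KL08,KLLP}. For \eqref{e.pme} the theorem is due to Moring and Scheven \cite[Theorem 5.3]{MS}.

Their proof first treats positive functions. It uses existence and continuity up to the boundary for the obstacle problem, together with a comparison principle in noncylindrical sets. To admit zeros, they use the expansion of positivity to show that the positivity set is a countable union of cylinders. An $L^1$ Harnack inequality and a Caccioppoli estimate then allow these cylinders to be joined. Zeros are also handled through the structure of the positivity set in recent work on Trudinger's equation \cite{LPS}.

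In Section~\ref{s.bounded} we prove the theorem (Theorem~\ref{t.bounded}) without any of these tools. Take a compactly supported continuous function $\psi\le u$. We solve \eqref{e.pme} in a ball with zero lateral values for a short time, replace the result by its maximum with $\psi$, and repeat. The function so obtained lies below $u$ by the very definition of a supercaloric function. It is a weak supersolution because it only jumps upwards. Its energy is controlled by the total mass of the jumps, which a single test function bounds. The zeros of $u$ play no role.

Approximation from below, followed by a passage to the limit under an energy bound, is the strategy of \cite{KL06,KL08,MS}. Alternating between solving the equation and taking a maximum is a familiar way to approximate obstacle problems. The closest constructions we know are the Schwarz type methods of Korte, Kuusi and Siljander \cite{KKS} and of Korte, Lehtel\"a and Sturm \cite{KLS}; see also \cite{LL}, and \cite{BB} for subsolutions in the setting of order-preserving semigroups. The simplification here is that finitely many steps suffice and only zero lateral values occur. We never have to show that the scheme solves an obstacle problem.

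The last two sections reprove the other two results announced in the abstract of \cite{MS}. Section~\ref{s.unbounded} contains the classification in the range $\frac{n-2}{n}<m<1$ \cite[Theorems 6.8 and 7.3]{MS}. We derive it from the linear elliptic weak Harnack inequality, in place of parabolic Harnack estimates. Section~\ref{s.pointwise} contains the theorem on pointwise values \cite[Theorem 8.1]{MS}, proved without Poisson modifications. Sections~\ref{s.bounded}--\ref{s.pointwise} are independent of one another and use no result of \cite{MS}. We do not revisit the converse passage from weak supersolutions to supercaloric functions, or the lemmas of \cite{MS} on sharp integrability exponents.

\section{Weak supersolutions}

Throughout, $\Omega\subset\R^n$ is open and $\Omega_T=\Omega\times(0,T)$. The parabolic boundary of $D\times(t_1,t_2)$ is $(D\times\{t_1\})\cup(\partial D\times[t_1,t_2))$. We write $u(t)$ for $u(\cdot,t)$, and the subscript in $C_0$ and $C_0^\infty$ means compact support.

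\subsection{Notion of weak solutions}

\begin{defin}
A measurable function $u\colon\Omega_T\to[0,\infty]$ is a \emph{weak supersolution} if $u\in L^1_{\loc}(\Omega_T)$, $u^m\in L^2_{\loc}(0,T;H^1_{\loc}(\Omega))$, and
\begin{equation}\label{e.weak}
\iint_{\Omega_T}\big(-u\,\partial_t\varphi+\nabla u^m\cdot\nabla\varphi\big)\dx\dt\ge0
\end{equation}
for all nonnegative $\varphi\in C_0^\infty(\Omega_T)$. It is a \emph{weak solution} if equality always holds.
\end{defin}

\subsection{Continuous weak solutions in a ball}

For a ball $B$, let $X(B)$ be the set of nonnegative functions in $C(\overline B)$ that vanish on $\partial B$. The following classical theorem is all that we quote about \eqref{e.pme}. For existence, uniqueness, (a) and (b), see \cite[Chapters 5 and 6]{V}, where the general equation $\partial_tv=\Delta\Phi(v)$ is treated. For continuity up to the parabolic boundary, see \cite{S2,A1,A2}. Part (c) is the interior continuity estimate \cite{S1,DGV}.

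\begin{theo}\label{t.dirichlet}
For every $f\in X(B)$ there is a unique nonnegative weak solution $v\in C(\overline B\times[0,\infty))$ of \eqref{e.pme} in $B\times(0,\infty)$ such that $v(0)=f$, $v=0$ on $\partial B\times[0,\infty)$, and $v^m\in L^2(0,t;H^1_0(B))$ for all $t>0$. Write $S_tf:=v(t)\in X(B)$. Then the following hold for $t>0$.
\begin{itemize}
\item[(a)] $\displaystyle\int_0^t\!\!\int_B|\nabla v^m|^2\dx\ds\le\frac1{m+1}\int_B\big(f^{m+1}-(S_tf)^{m+1}\big)\dx$.
\item[(b)] $\displaystyle\int_B(S_tf-S_tg)_+\dx\le\int_B(f-g)_+\dx$ for all $g\in X(B)$. In particular, $S_t$ preserves order and does not increase the integral.
\item[(c)] A uniformly bounded family of such solutions is locally equicontinuous in $B\times(0,\infty)$.
\end{itemize}
\end{theo}

Since $v$ is continuous, a cut-off in time in the weak formulation gives
\begin{equation}\label{e.slab}
\int_{t_1}^{t_2}\!\!\int_B\big(-v\,\partial_t\varphi+\nabla v^m\cdot\nabla\varphi\big)\dx\dt
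=\int_Bv(t_1)\varphi(t_1)\dx-\int_Bv(t_2)\varphi(t_2)\dx
\end{equation}
for $0\le t_1<t_2$ and smooth $\varphi$ vanishing near $\partial B\times[t_1,t_2]$. In particular,
\begin{equation}\label{e.mass}
\int_B\big(v(t_2)-v(t_1)\big)\zeta\dx=\int_{t_1}^{t_2}\!\!\int_Bv^m\Delta\zeta\dx\dt
\qquad\text{for }\zeta\in C_0^\infty(B).
\end{equation}

\section{Notion of supercaloric functions}

We use the same definition as \cite{MS}.

\begin{defin}\label{d.supercal}
A function $u\colon\Omega_T\to[0,\infty]$ is \emph{supercaloric} if it is lower semicontinuous, is finite on a dense set, and has the following comparison property. Whenever $Q=D\times(t_1,t_2)\Subset\Omega_T$ and $w\in C(\overline Q)$ is a weak solution in $Q$ with $w\le u$ on the parabolic boundary of $Q$, then $w\le u$ in $Q$.
\end{defin}

The comparison property will enter only through the next lemma.

\begin{lem}\label{l.comparison}
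Let $u$ be supercaloric in $\Omega_T$, let $B\Subset\Omega$ be a ball, and let $0<s\le t<T$. If $f\in X(B)$ and $f\le u(s)$ in $B$, then $S_{t-s}f\le u(t)$ in $B$.
\end{lem}

\begin{proof}
Choose $t'\in(t,T)$ and apply Definition~\ref{d.supercal} to $w(\tau)=S_{\tau-s}f$ in $B\times(s,t')$. On the lateral boundary, $w=0\le u$.
\end{proof}

We also use the elementary fact that a nonnegative lower semicontinuous function on an open set is the pointwise limit of a nondecreasing sequence of nonnegative, compactly supported continuous functions.

\section{Bounded supercaloric functions}\label{s.bounded}

In this section $u$ is a locally bounded supercaloric function in $\Omega_T$. Fix balls $B'\Subset B\Subset\Omega$ and times $0<a<b<T$, and set
\[
Q=B'\times(a,b),\qquad M=\sup_{\overline B\times[a,b]}u.
\]
Fix also $\zeta,\eta\in C_0^\infty(B)$ such that $0\le\zeta\le1$, $\zeta=1$ in $B'$, $\eta>0$ in $B'$, and $\eta=0$ outside $B'$. Finally, put
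\[
K=M|B|+M^m(b-a)\|\Delta\zeta\|_{L^1(B)}.
\]

\begin{lem}\label{l.approx}
Let $\psi\in C_0(Q)$ with $0\le\psi\le u$, and let $\eps>0$. There is a weak supersolution $v$ in $Q$ with $0\le v\le u$ such that
\[
\iint_Q|\nabla v^m|^2\dx\dt\le M^mK
\qquad\text{and}\qquad
\iint_Q(\psi-v)\,\eta\dx\dt\le\eps.
\]
\end{lem}

\begin{proof}
Extend $\psi$ by zero. For $N\in\N$ let $h=(b-a)/N$ and $t_k=a+kh$. Starting from $f_0=\psi(t_0)=0$, define functions in $X(B)$ by
\[
g_k=S_hf_{k-1},\qquad f_k=\max\{g_k,\psi(t_k)\},\qquad k=1,\dots,N,
\]
and set
\[
v(t)=S_{t-t_k}f_k\qquad\text{for }t_k\le t<t_{k+1},\quad k=0,\dots,N-1.
\]
The jumps $f_k-g_k$ are nonnegative and vanish outside $B'$. By Lemma~\ref{l.comparison} and induction, $g_k\le f_k\le u(t_k)$. The same lemma then gives $v\le u\le M$ in $B\times[a,b)$.

Let $\varphi$ be smooth and vanish near $\partial B\times[a,b]$. Adding \eqref{e.slab} over the $N$ time intervals, we get
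\begin{equation}\label{e.jumps}
\begin{split}
\int_a^b\!\!\int_B\big(-v\,\partial_t\varphi&+\nabla v^m\cdot\nabla\varphi\big)\dx\dt\\
&=\sum_{k=1}^N\int_B(f_k-g_k)\varphi(t_k)\dx-\int_Bf_N\varphi(b)\dx.
\end{split}
\end{equation}
For nonnegative $\varphi\in C_0^\infty(Q)$ the right-hand side is nonnegative, so $v$ is a weak supersolution in $Q$. The choice $\varphi=\zeta$ in \eqref{e.jumps} bounds the total mass of the jumps:
\[
\sum_{k=1}^N\int_B(f_k-g_k)\dx=\int_Bf_N\zeta\dx-\int_a^b\!\!\int_Bv^m\Delta\zeta\dx\dt\le K.
\]
Next we add the energy inequalities of Theorem~\ref{t.dirichlet}(a). Since $f_0=0$ and $0\le g_k\le f_k\le M$,
\begin{align*}
\int_a^b\!\!\int_B|\nabla v^m|^2\dx\dt
&\le\frac1{m+1}\sum_{k=1}^N\int_B\big(f_{k-1}^{m+1}-g_k^{m+1}\big)\dx\\
&\le\frac1{m+1}\sum_{k=1}^N\int_B\big(f_k^{m+1}-g_k^{m+1}\big)\dx\\
&\le M^m\sum_{k=1}^N\int_B(f_k-g_k)\dx\le M^mK.
\end{align*}

It remains to choose $N$. Let $\omega$ be the modulus of continuity of $\psi$. For $t_k\le t<t_{k+1}$ we have $f_k\ge\psi(t_k)\ge\psi(t)-\omega(h)$, so \eqref{e.mass} gives
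\[
\int_B\big(\psi(t)-v(t)\big)\eta\dx\le\omega(h)\|\eta\|_{L^1(B)}+hM^m\|\Delta\eta\|_{L^1(B)}.
\]
For large $N$ the right-hand side is at most $\eps/(b-a)$. Integration in $t$ finishes the proof.
\end{proof}

We can now prove the main theorem.

\begin{theo}\label{t.bounded}
Let $0<m<1$. Every locally bounded supercaloric function $u\ge0$ in $\Omega_T$ is a weak supersolution in $\Omega_T$.
\end{theo}

\begin{proof}
Take nonnegative $\psi_i\in C_0(Q)$ increasing to $u$ in $Q$, and let $v_i$ be given by Lemma~\ref{l.approx} for $\psi_i$ and $\eps=1/i$. Then
\[
\iint_Q|u-v_i|\,\eta\dx\dt=\iint_Q(u-v_i)\,\eta\dx\dt\le\iint_Q(u-\psi_i)\,\eta\dx\dt+\frac1i\longrightarrow0.
\]
Since $\eta>0$ in $B'$, a subsequence of $(v_i)$ converges to $u$ a.e.\ in $Q$. As $0\le v_i\le M$, along this subsequence $v_i\to u$ and $v_i^m\to u^m$ in $L^2(Q)$. The gradients $\nabla v_i^m$ are bounded in $L^2(Q)$. Hence $\nabla u^m\in L^2(Q)$ and $\nabla v_i^m\rightharpoonup\nabla u^m$ weakly in $L^2(Q)$. Inequality \eqref{e.weak} therefore passes from $v_i$ to $u$ for all nonnegative $\varphi\in C_0^\infty(Q)$. The cylinders $Q$ cover $\Omega_T$, and a partition of unity completes the proof.
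\end{proof}

\section{Unbounded supercaloric functions}\label{s.unbounded}

In this section $\frac{n-2}{n}<m<1$. We write $B_r=B(0,r)$ and read $\frac{n}{n-2}$ as $\infty$ when $n=2$. First we recall Moser's weak Harnack inequality, in a special case of \cite[Theorem 8.18]{GT}.

\begin{theo}\label{t.moser}
Let $\sigma$ be measurable with $\Lambda^{-1}\le\sigma\le1$ in $B_4$, and let $1\le p<\frac n{n-2}$. If $Z\in H^1(B_4)$ is nonnegative and $\Div(\sigma\nabla Z)\le0$ weakly, then
\[
\|Z\|_{L^p(B_2)}\le C(n,p,\Lambda)\essinf_{B_1}Z.
\]
\end{theo}

Lower bounds like the next one are known; see \cite{BV06,BV10,DGV} and the survey \cite{BF}. We include a short proof. It combines the mass estimate of Herrero and Pierre \cite{HP}, the scaling argument of B\'enilan and Crandall \cite{BC}, and integration in time as in \cite{BV10}.

\begin{lem}\label{l.lower}
There are $\mu,c>0$, depending only on $n$ and $m$, with the following property. If $f\in X(B_4)$ vanishes outside $B_1$ and $\int f\dx=\mu$, then $S_1f\ge c$ in $B_1$.
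\end{lem}

\begin{proof}
Let $v(t)=S_tf$ and $q=\frac1{1-m}$. The assumption on $m$ says that $q>\frac n2$, or equivalently that the conjugate exponent $\frac1m$ is less than $\frac n{n-2}$. By Theorem~\ref{t.dirichlet}(b), $\int v(t)\dx\le\mu$ for all $t$. Take $\zeta\in C_0^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$. By \eqref{e.mass} and H\"older's inequality,
\begin{equation}\label{e.retain}
\int_{B_2}v(2)\dx\ge\mu-2\|\Delta\zeta\|_{L^q}\,\mu^m\ge\frac\mu2,
\end{equation}
once $\mu=\mu(n,m)$ is fixed large enough. From now on $C$ denotes constants that depend only on $n$ and $m$.

For $\lambda\ge1$, the function $\lambda^{-q}v(x,\lambda t)$ is the solution with initial datum $\lambda^{-q}f\le f$, so it lies below $v$. Thus $t^{-q}v(x,t)$ is nonincreasing in $t$. With $A=2^{mq}$ and $W=\int_1^2v^m\dt\in H_0^1(B_4)$, this gives
\begin{equation}\label{e.W}
A^{-1}v(2)^m\le W\le A\,v(1)^m.
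\end{equation}
By \eqref{e.mass} and \eqref{e.W},
\[
\Delta W=v(2)-v(1)\le VW,\qquad\text{where }V=A\,v(2)^{1-m}.
\]
Here $\|V\|_{L^q(B_4)}\le A\mu^{1-m}$.

We remove the potential $V$ by the usual exponential substitution. Let $\phi\in H_0^1(B_4)$ solve $-\Delta\phi=V$. The Green function $G(x,\cdot)$ of $B_4$ is bounded in $L^{1/m}$ uniformly in $x$, so $0\le\phi\le C$ by H\"older's inequality. Both $W$ and $\phi$ have bounded Laplacians and hence belong to $W^{2,p}(B_4)$ for all $p<\infty$. For $Z=e^\phi W$ we may therefore compute
\[
\Div\big(e^{-2\phi}\nabla Z\big)=\Div\big(e^{-\phi}(\nabla W+W\nabla\phi)\big)
=e^{-\phi}\big(\Delta W-VW-W|\nabla\phi|^2\big)\le0.
\]
Now \eqref{e.retain}, \eqref{e.W} and Theorem~\ref{t.moser} with $p=\frac1m$ yield
\[
\Big(\frac\mu2\Big)^m\le\|v(2)^m\|_{L^{1/m}(B_2)}\le A\|Z\|_{L^{1/m}(B_2)}\le C\inf_{B_1}Z\le C\inf_{B_1}v(1)^m.\qedhere
\]
\end{proof}

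Rescaling gives a variant of the weak Harnack inequality \cite[Lemma 4.6]{MS}.

\begin{lem}\label{l.harnack}
Let $u$ be supercaloric in $\Omega_T$, let $B(x_o,4r)\Subset\Omega$, and let $0<s<t<T$. Put $\kappa=\big(\frac{t-s}{r^2}\big)^{\frac1{1-m}}$, and let $\mu,c$ be as in Lemma~\ref{l.lower}. If
\[
\int_{B(x_o,r)}u(s)\dx>\mu\kappa r^n,
\]
then $u(t)\ge c\kappa$ in $B(x_o,r)$.
\end{lem}

\begin{proof}
Approximating from below and multiplying by a constant at most $1$, we find a nonnegative $f\in C_0(B_1)$ with $\int f\dx=\mu$ and $f(y)\le\kappa^{-1}u(x_o+ry,s)$. Let $v$ be the solution in $B_4$ with initial datum $f$. By the choice of $\kappa$, the function
\[
(x,\tau)\mapsto\kappa\,v\Big(\frac{x-x_o}r,\frac{\tau}{t-s}\Big)
\]
is the solution of Theorem~\ref{t.dirichlet} in $B(x_o,4r)$ for an initial datum that lies below $u(s)$. At $\tau=t-s$ it is at most $u(t)$ by Lemma~\ref{l.comparison}, and it is at least $c\kappa$ in $B(x_o,r)$ by Lemma~\ref{l.lower}.
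\end{proof}

The conditions in the next theorem describe the Barenblatt class of \cite[Theorem 6.8]{MS}. Their negations describe the complementary class of \cite[Theorem 7.3]{MS}, whose model is the infinite point-source solution. The compactness argument that selects $x_o$ is taken from there.

\begin{theo}\label{t.classes}
Let $\frac{n-2}n<m<1$ and $q_o=\frac n2(1-m)$. For a supercaloric function $u$ in $\Omega_T$ the following are equivalent.
\begin{itemize}
\item[(i)] $u\in L^q_{\loc}(\Omega_T)$ for some $q>q_o$.
\item[(ii)] $u\in L^{q_o}_{\loc}(\Omega_T)$.
\item[(iii$'$)] For some $\alpha\in(q_o,1)$, we have $\sup_{\delta<t<T-\delta}\int_{\Omega'}u(t)^\alpha\dx<\infty$ for all $\Omega'\Subset\Omega$ and $\delta\in(0,\frac T2)$.
\item[(iii)] $\sup_{\delta<t<T-\delta}\int_{\Omega'}u(t)\dx<\infty$ for all $\Omega'\Subset\Omega$ and $\delta\in(0,\frac T2)$.
\item[(iv)] There is no point $(x_o,t_o)\in\Omega_T$ such that
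\begin{equation}\label{e.blowup}
\liminf_{\substack{(x,s)\to(x_o,t)\\x\ne x_o}}u(x,s)\,|x-x_o|^{\frac2{1-m}}>0\qquad\text{for all }t\in(t_o,T).
\end{equation}
\end{itemize}
\end{theo}

\begin{proof}
Since $q_o<1$, the implications (iii)$\Rightarrow$(iii$'$)$\Rightarrow$(i)$\Rightarrow$(ii) follow from H\"older's inequality and integration in time. If \eqref{e.blowup} holds, then for any $t\in(t_o,T)$ the function $u^{q_o}$ is bounded below near $(x_o,t)$ by a positive multiple of $|x-x_o|^{-n}$, which is not integrable. Thus (ii)$\Rightarrow$(iv).

Suppose that (iii) fails. Then there are $\Omega'\Subset\Omega$ and times $s_j\to t_o\in(0,T)$ with $\int_{\Omega'}u(s_j)\dx\to\infty$. Some $x_o\in\overline{\Omega'}$ satisfies
\[
\limsup_{j\to\infty}\int_{B(x_o,r)}u(s_j)\dx=\infty\qquad\text{whenever }B(x_o,r)\Subset\Omega,
\]
for otherwise $\overline{\Omega'}$ would be covered by finitely many balls on which this upper limit is finite. Fix $R>0$ with $B(x_o,4R)\Subset\Omega$. Let $t\in(t_o,T)$ and $0<|x-x_o|<r<R$. For infinitely many $j$, Lemma~\ref{l.harnack} applies with $s=s_j$. Letting first $j\to\infty$ along these indices and then $r\downarrow|x-x_o|$, we obtain
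\[
u(x,t)\ge c\,\Big(\frac{t-t_o}{|x-x_o|^2}\Big)^{\frac1{1-m}}
\qquad\text{for }0<|x-x_o|<R,\quad t_o<t<T.
\]
This implies \eqref{e.blowup}, so (iv) fails.
\end{proof}

\section{Pointwise behavior of supercaloric functions}\label{s.pointwise}

We return to the full range $0<m<1$. As usual,
\[
\essliminf_{\substack{(y,s)\to(x,t)\\s<t}}u(y,s):=\lim_{r\downarrow0}\ \essinf_{B(x,r)\times(t-r^2,t)}u.
\]

\begin{theo}\label{t.pointwise}
If $u$ is supercaloric in $\Omega_T$, then at every $(x_o,t_o)\in\Omega_T$
\[
u(x_o,t_o)=\essliminf_{\substack{(y,s)\to(x_o,t_o)\\s<t_o}}u(y,s).
\]
\end{theo}

The proof rests on the fact that Lemma~\ref{l.comparison} ignores null sets in the initial slice.

\begin{lem}\label{l.ae}
For $s<t$, the conclusion of Lemma~\ref{l.comparison} holds at every point of $B$ even if $f\le u(s)$ is assumed only a.e.\ in $B$.
\end{lem}

\begin{proof}
The function $\min\{f,u(s)\}$ is lower semicontinuous and equals $f$ a.e. Take nonnegative $f_i\in C_0(B)$ increasing to it. Then $f_i\le f$ and $f_i\to f$ in $L^1(B)$. By Theorem~\ref{t.dirichlet}(b), the solutions with data $f_i$ lie below the solution with datum $f$, and $S_{t-s}f_i\to S_{t-s}f$ in $L^1(B)$. By Theorem~\ref{t.dirichlet}(c), this convergence is locally uniform in $B$. Lemma~\ref{l.comparison} gives $S_{t-s}f_i\le u(t)$ in $B$ for every $i$, and the claim follows.
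\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.pointwise}]
Denote the right-hand side by $\ell$. Lower semicontinuity gives $u(x_o,t_o)\le\ell$, so we may assume $\ell>0$. Let $0<\gamma<\ell$. Choose $B=B(x_o,r)$ such that $B\times(t_o-r^2,t_o)\Subset\Omega_T$ and $u\ge\gamma$ a.e.\ in this cylinder. Take $f\in X(B)$ with $f\le\gamma=f(x_o)$. By Fubini's theorem, for a.e.\ $s\in(t_o-r^2,t_o)$ we have $f\le u(s)$ a.e.\ in $B$. For such $s$, Lemma~\ref{l.ae} gives
\[
u(x_o,t_o)\ge(S_{t_o-s}f)(x_o).
\]
As $s\uparrow t_o$, the right-hand side tends to $f(x_o)=\gamma$. Letting $\gamma\uparrow\ell$ completes the proof.
\end{proof}

\end{document}
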